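\documentclass{amsart}
\usepackage{amssymb}

\def\BB{{\mathbb B}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\G{{\Gamma}}
\def\g{{\gamma}}
\def\bs{\backslash}
\def\Hcal{{\mathcal H}}
\def\Ocal{{\mathcal O}}
\def\Vcal{{\mathcal V}}
\def\Xbar{\overline{X}}
\def\Dbar{\overline{D}}
\newcommand\pic{\operatorname{Pic}}
\newcommand\vol{\operatorname{vol}}
\newcommand\SL{\operatorname{SL}}
\newcommand\SU{\operatorname{SU}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Automorphic forms with poles on arrangements]{Automorphic forms with
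poles on arrangements: a converse to Looijenga's theorem for ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Looijenga proved that the automorphic forms on an arithmetic ball quotient
with poles along an arrangement make up a finitely generated algebra, provided
that the arrangement has no intersections of low dimension. We show that finite
generation holds for all subarrangements at all levels if and only if no
intersection is a point or a noncompact curve. We also show that for a fixed
group it holds, with no hypothesis on intersections, for all but finitely many
arrangements.
\end{abstract}
\maketitle

\section*{Introduction}
Let $\G$ be an arithmetic group acting on a complex ball $\BB$ of dimension
$n\ge 2$, let $\Hcal$ be a finite union of $\G$-orbits of rational hyperballs,
and let $A(\G,\Hcal)$ be the graded algebra of automorphic forms that are
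allowed poles along $\Hcal$. The main result of Looijenga's paper \cite{L1}
(Theorem 5.7 with Corollary 5.8) provides a projective completion of the
arrangement complement in $\G\bs\BB$. It asserts that $A(\G,\Hcal)$ is finitely
generated, with this completion as its proj, if all nonempty intersections of
members of $\Hcal$ have dimension $\ge 2$. This is the step that permits a
comparison with geometric invariant theory. The argument needs slightly less,
namely what has become known as \emph{Looijenga's condition}:
\begin{enumerate}
\item[(L)] no intersection of members of $\Hcal$ in $\BB$ is a point, or a disc
with noncompact image in $\G\bs\BB$.
\end{enumerate}
Our purpose is to find out what happens without (L).

One might hope that the algebra is always finitely generated. This is false in
every dimension, and (L) turns out to be exactly the condition that guarantees
finite generation independently of the level. To be precise, let $S$ be a
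finite set of rational hyperballs. We prove (Theorem \ref{main}):
\begin{quote}
\emph{The algebra $A(\G,\G S)$ is finitely generated for all sufficiently small
arithmetic groups $\G$ if and only if $S$ satisfies} (L). \emph{If some members
of $S$ meet in a single point, then it is finitely generated for no
sufficiently small $\G$.}
\end{quote}
It follows that an arrangement satisfies (L) precisely when all its
subarrangements, at all levels, have a finitely generated algebra. If (L) is
violated by noncompact curves only, then both kinds of behaviour can occur for
arbitrarily small congruence subgroups (Proposition \ref{gauss}).

The picture is reversed if we fix the group and vary the arrangement (Theorem
\ref{almostall}):
\begin{quote}
\emph{For a given $\G$, the algebra $A(\G,\Hcal)$ is finitely generated for all
but finitely many $\Hcal$, although} (L) \emph{holds for only finitely many.}
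\end{quote}
Both theorems are proved for Hermitian forms over any CM field, so compact
quotients are included. We do not classify the finitely many exceptions for a
given group, and the level in the first theorem is not made effective.

The first theorem is obtained as follows. We show that for an arbitrary
arrangement, finite generation is inherited by the induced arrangement on each
intersection (Theorem \ref{descent}). This reduces the problem to surfaces. At
a deep level the boundary of such a surface is negative definite, and finite
generation then forces the existence of a form without zeros near the boundary.
At an isolated intersection point this yields a linear relation among CM points
on a Shimura curve, which we exclude by means of the Mordell--Lang theorem.
Cusps cannot be treated in that way, because of the Manin--Drinfeld theorem.
There we find an obstruction of second order: a modular form of weight two
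whose residues do not add up to zero.

Let us finally indicate how this relates to earlier work. The sufficiency of
(L) is essentially in \cite{L1}; see \cite{L2} for type IV domains, \cite{CHL}
for nonarithmetic lattices, and Wang--Williams \cite{WW} for many explicit
cases. Laza and O'Grady \cite{LO} studied type IV arrangements that violate the
condition, such as that of quartic K3 surfaces (on which see also \cite{ADL}).
They observed that relations between Heegner divisors on the intersections then
govern the geometry, and they expected their rings of forms with bounded poles
to be finitely generated in wide generality. Rings of that kind were recently
determined for the ball quotient of rational elliptic surfaces by Hattori and
Maeda \cite{HM}. We know of no published ball arrangement whose algebra is not
finitely generated. Our use of nontorsion classes goes back to Zariski
\cite{Z}. Nontorsion and independence results for CM points, akin to Lemma
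\ref{independence}, are found in \cite{NS}, \cite{BP} and \cite{PT}. The use of
equidistribution in Section \ref{fixedgroup} follows Koziarz--Maubon \cite{KM}
and M\"oller--Toledo \cite{MT}, who applied it to show that there are only
finitely many negative totally geodesic curves or exceptional totally geodesic
divisors.

\section{Ball arrangements and their algebras}

\subsection{The arithmetic setting}
Let $K\subset\CC$ be a CM field with maximal real subfield $F$. Let $(W,\psi)$
be a Hermitian space of signature $(1,n)$, $n\ge 2$, that is defined over $K$
and definite at the other real places of $F$; we take $\psi$ linear in its
first variable. The case treated in \cite{L1} is $F=\QQ$, and this is the only
case in which $W(K)$ has nonzero isotropic vectors. Put
$\Omega:=\{z\in W:\psi(z,z)>0\}$ and $\BB:=\PP(\Omega)$. We fix an
$\Ocal_K$-lattice $\Lambda\subset W(K)$ and let $\G(N)$ be the group of
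$\g\in\SU(W)(F)$ with $(\g-1)\Lambda\subset N\Lambda$; it is neat for $N\ge 3$.
An \emph{arithmetic group} is a subgroup $\G$ of $\SU(W)(F)$ commensurable with
$\G(1)$.

Call a subspace $V\subset W$ \emph{hyperbolic} if it is defined over $K$ and
meets $\Omega$. We then write $\Omega_V:=\Omega\cap V$ and
$\BB_V:=\PP(\Omega_V)$, and $w_V$ for the orthogonal projection of $w\in W$ to
$V$. Let $\G_V$ be the group of $\g\in\G$ that act trivially on $V^\perp$. If
$\G$ is neat, this is the full stabilizer of $V$.

\begin{definition}
An \emph{arrangement} for $\G$ is a set $\Hcal=\G S$, where $S$ is a finite set
of hyperbolic hyperplanes. A \emph{flat} of a set of hyperbolic hyperplanes is
a hyperbolic subspace $V$ that is an intersection of members ($W$ included). It
is a \emph{$d$-flat} if $\dim\BB_V=d$. The set satisfies (L) if it has no
$0$-flat, and no $1$-flat contains a nonzero isotropic vector defined over $K$.
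\end{definition}

For $H\in S$ we fix a normal vector $v_H\in\Lambda$. The flats of codimension
one in a flat $V$ make up the \emph{induced arrangement} $\Hcal_V$ for $\G_V$.
A superscript $\circ$ denotes the complement of the arrangement at hand.

A \emph{form of weight $k\in\ZZ$} is a $\G$-invariant meromorphic function on
$\Omega$ that is homogeneous of degree $-k$ and holomorphic on $\Omega^\circ$.
The forms span a graded algebra $A(\G,\Hcal)$. Since the Baily--Borel boundary
of $X:=\G\bs\BB$ has codimension $\ge 2$, this is the algebra of regular
functions on the algebraic variety $\G\bs\Omega^\circ$. By Noether's finiteness
theorems for invariants and for integral closures, its finite generation is
unaffected if we pass to a subgroup of finite index \emph{and keep $\Hcal$
fixed}.

\begin{convention}
Congruences modulo a large prime $p$ are taken after localizing at $p$. We take
$p$ so large that the finitely many rational vectors and projections under
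consideration are $p$-integral, and the finitely many nonzero scalars are
$p$-units.
\end{convention}

\begin{lemma}\label{congruence}
Given $S$ and a hyperbolic subspace $V$, the following holds for all large $N$,
all $H,H'\in S$ and all $\g,\g'\in\G(N)$.
\begin{enumerate}
\item[(i)] If $\g H\cap\g'H'$ meets $\Omega$, then
$\psi(\g v_H,\g'v_{H'})=\psi(v_H,v_{H'})$. Hence every flat of $\G(N)S$ is
isometric over $K$ to a flat of $S$.
\item[(ii)] If $\g H$ meets $\Omega_V$, then $(\g v_H)_V$ and $(v_H)_V$ have
the same norm.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i) the two vectors lie in a definite subspace, so their inner product is
bounded at every infinite place. In (ii) the norm of $(\g v_H)_V$ is $\le 0$,
so the $V^\perp$-component of $\g v_H$ is bounded at every infinite place. Both
quantities lie in a fixed lattice, hence in a finite set independent of $N$.
For large $N$ they are therefore determined by their class modulo $N$. The last
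assertion of (i) follows from Witt's theorem.
\end{proof}

\subsection{The toroidal compactification}\label{toroidal}
Call the pair $(\G,\Hcal)$ \emph{regular} if $\G$ is neat and distinct members
of a $\G$-orbit in $\Hcal$ do not meet in $\Omega$. By Lemma
\ref{congruence}(i) this can be achieved by shrinking $\G$, and it is inherited
by the pairs $(\G_V,\Hcal_V)$. For a regular pair we recall the following from
\cite[\S\S 4, 5]{L1}.

The toroidal compactification $\Xbar$ of $X$ is smooth and projective. The
components $T$ of $\Xbar-X$ are disjoint abelian varieties with anti-ample
normal bundle. Forms of weight $k$ are rational sections of the $k$th power of
a line bundle $L$ on $\Xbar$, which is the pull-back of an ample bundle on the
Baily--Borel compactification. We often use additive notation for line bundles.
Let $T$ belong to the isotropic vector $e$, and write points of $\BB$ as
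$[\tau e+e'+a]$, with $e'$ fixed and $a\perp e,e'$. Then local coordinates
along $T$ are $a$ and an exponential $q$ of a multiple of $\tau$. Here $T$ is
given by $q=0$, and $L$ is generated by $\psi(\;,e)^{-1}$. The members of
$\Hcal$ that approach this cusp contain $e$ and have affine-linear equations in
$a$.

The orbits in $\Hcal$ define smooth hypersurfaces $D_1,\dots,D_r$ in $X$. The
flats modulo $\G$ correspond to the components of their intersections, and so
are finite in number. The closure $\Dbar_i$ is the toroidal compactification of
$D_i$. At a point of $\Dbar_i$ with local branch $v^\perp$, the bundle
$L(\Dbar_i)$ is generated by $\psi(\;,v)^{-1}$, and this trivializes
$L(\Dbar_i)|\Dbar_i$.

\begin{proposition}[Looijenga]\label{semiample}
For a regular pair, each $L(\Dbar_i)$ is semiample.
\end{proposition}
\begin{proof}
For $F=\QQ$ this is \cite[Theorem 5.7]{L1}, applied to a single orbit.
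Otherwise $X$ is compact and $L$ is ample. For large $l$ we then have
$H^1(X,L^l)=0$, so that the section $\psi(\;,v)^{-l}$ of $L^l(lD_i)/L^l$ lifts.
Together with the sections of $L^l$ the lift generates $L^l(lD_i)$.
\end{proof}

\subsection{Looijenga's condition}
Let $V$ be a flat, and let $\nu\in V^\perp$ lie in no member of $\Hcal$ that
contains $V$. A form $f$ of weight $k$ has an expansion
\begin{equation}\label{taylor}
f(z+t\nu)=\sum_i f_i(z)t^i\qquad (z\in\Omega_V^\circ),
\end{equation}
in which $f_i$ is a form of weight $k+i$ for $(\G_V,\Hcal_V)$. The next
proposition is Looijenga's result in the generality we need. We include the
short proof, whose first step is that of the Koecher principle in \cite{WW}.

\begin{proposition}\label{sufficient}
If $\Hcal$ satisfies \emph{(L)}, then $A(\G,\Hcal)$ is generated by finitely
many forms of positive weight.
\end{proposition}
\begin{proof}
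We may assume that the pair is regular. No flat $V$ carries a nonzero form of
negative weight. Indeed, if such a form had a pole, its leading coefficient
would be a form of still lower weight on a smaller flat. So on a minimal such
$V$ it is holomorphic. This is impossible, because $\G_V\bs\BB_V$ is a compact
curve or has dimension $\ge 2$.

Let $\tilde X\to\Xbar$ be the arrangement blowup of \cite[\S 2]{L1}, and let
$E$ be the sum of its divisors $E(V)$, one for each orbit of flats $V\ne W$.
Then $E$ dominates the pull-back of each $\Dbar_i$. The $E(V)$ through a given
point come from a flag, so near each of its points $E$ equals one of these
pull-backs. Hence $L(E)$ is semiample. By \eqref{taylor} and the first
paragraph, a form of weight $k$ has a pole of order $\le k$ along each $E(V)$.

It has no pole along a boundary component $T$. For if $n-1$ members of $\Hcal$
through the cusp had equations with independent linear parts, they would define
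a $1$-flat through that cusp. So all $\Dbar_i\cap T$ are invariant under an
abelian subvariety of positive dimension, and their complement in $T$ is
covered by complete curves. On these curves the leading coefficient of a pole
would be a section of a line bundle of negative degree.

Thus $A(\G,\Hcal)$ is the section ring of the semiample bundle $L(E)$.
\end{proof}

\section{Descent to a flat}

Let $(\G,\Hcal)$ be regular with $n\ge 3$, and let $H=v^\perp\in\Hcal$ define
$D=D_1$. Looijenga's compactification contracts $D$ to a point. We show that it
looks there like a cone over the corresponding compactification of $D^\circ$,
boundary included. This agrees with the description of its topology in
\cite{L2}, but we need an analytic statement.

Choose $l>0$ such that $L^l$ and all $L^l(l\Dbar_i)$ are generated by their
sections, and such that the sections of $L^l$ embed $X$. Let $s$ be a section
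of $L^l(l\Dbar)$ without zeros on $\Dbar$. Let $\sigma_1,\dots,\sigma_m$ be
obtained by putting together bases of the spaces of sections of $L^l$ and of
the $L^l(l\Dbar_i)$, $i\ge 2$. The maps
\[
(\sigma_j/s)_j: U:=X^\circ-\{s=0\}\to\CC^m,\qquad
(\sigma_j)_j: U':=\G_H\bs\Omega_H^\circ\to\CC^m
\]
have finite fibers. Let $Y$ and $Y'$ be the normalizations of the closures of
their images in the function fields of $U$ and $U'$. These are normal affine
varieties, finite over $\CC^m$. By Zariski's main theorem they contain $U$
resp.\ $U'$ as an open subset. The algebra $\CC[Y']$ is positively graded, and
its vertex $o$ is the only point of $Y'$ over $0$.

\begin{lemma}\label{cone}
There is exactly one point $y\in Y$ over $0$. The map $\phi:z\mapsto[z+v]$
extends to an isomorphism of analytic germs $(Y',o)\cong(Y,y)$ that matches
$U'$ with $U$.
\end{lemma}
\begin{proof}
Identify $z\in\Omega_H$ with the linear form on $\CC z$ that takes the value
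$1$ at $z$. This places $U'$ in the total space of $L^{-1}|\Dbar$. The map
$\phi$ extends to a neighborhood of the zero section. It is the identity on
that section and a local isomorphism to $\Xbar$ along it. This is clear over
$D$. At a cusp we take $e'\in H$ and $z=\lambda(\tau e+e'+a)$, and then $\phi$
reads $(q,a,\lambda^{-1})\mapsto(q,a+\lambda^{-1}v)$. So $\phi$ is an
isomorphism between neighborhoods of $\Dbar$, and it respects the toroidal
boundaries.

We claim that $\phi$ matches the sequences in $U'$ on which all $\sigma_j$ tend
to $0$ with the sequences in $U$ on which all $\sigma_j/s$ tend to $0$, up to
finitely many terms. On either side, the conditions coming from $L^l$ say that
the sequence approaches $\Dbar$. So we may assume that $z_\mu$ and $[z_\mu+v]$
converge to some $x\in\Dbar$, and work in a chart at $x$. Since $s$ is a unit
times $\psi(\;,v)^{-l}$, the values $s(z_\mu+v)$ have a nonzero limit. If
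$x\notin\Dbar_i$, then the sections of $L^l(l\Dbar_i)$ impose no further
condition. If $x$ lies on a branch $v_i^\perp$ of $\Dbar_i$, $i\ge 2$, then
these sections are $\psi(\;,v_i)^{-l}$ times holomorphic functions that do not
all vanish at $x$. The two conditions therefore read
\[
\psi(z_\mu,v_i)\to\infty\qquad\text{and}\qquad\psi(z_\mu+v,v_i)\to\infty.
\]
They are equivalent, and they imply that both points eventually avoid
$v_i^\perp$. This proves the claim.

So $\phi$ identifies the bounded holomorphic functions on $U'$ near $o$ with
those on $U$ near the finite fiber of $Y$ over $0$. By normality the former
make up the analytic local ring at $o$, and the latter the product of the
analytic local rings at the points of that fiber. The lemma follows.
\end{proof}

\begin{theorem}\label{descent}
Let $\Hcal$ be any arrangement for $\G$. If $A(\G,\Hcal)$ is finitely
generated, then so is $A(\G_V,\Hcal_V)$ for every $d$-flat $V$ with $d\ge 2$.
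\end{theorem}
\begin{proof}
We may assume that the pair is regular and, by induction, that $V$ is the
hyperplane $H$ above. The algebra $\Ocal(U)$ is the degree zero part of
$A(\G,\Hcal)[1/s]$, hence finitely generated. Let $\hat R$ be the completed
local ring of $(Y,y)\cong(Y',o)$. By Lemma \ref{cone}, $U$ and $U'$ have the
same preimage in its spectrum. Flat base change then gives
\[
\Ocal(U)\otimes_{\CC[Y]}\hat R\cong\Ocal(U')\otimes_{\CC[Y']}\hat R .
\]
So the right hand side is generated as an $\hat R$-algebra by finitely many
homogeneous elements of $\Ocal(U')=A(\G_H,\Hcal_H)$. Let $B$ be the
$\CC[Y']$-subalgebra that they generate. By faithful flatness the graded module
$\Ocal(U')/B$ has zero localization at the vertex, and so it is zero.
\end{proof}

\section{Flats of dimension two}

\subsection{Negative definite boundaries}
Let $(\G,\Hcal)$ be regular with $n=2$. We call the reduced curve
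$\partial:=\Xbar-X^\circ$ its \emph{boundary}. Suppose that the components $E$
of $\partial$ have a negative definite intersection matrix. Then there is a
unique $\QQ$-divisor class
\[
P=L+\sum_E\beta_EE\quad\text{with $P\cdot E=0$ for all $E$.}
\]
The following is an instance of Zariski's theory \cite{Z}.

\begin{lemma}\label{zariski}
In this situation $\beta_{\Dbar_i}\ge 1$, and the space of forms of weight $k$
is $H^0(\Xbar,\lfloor kP\rfloor)$. The algebra $A(\G,\Hcal)$ is finitely
generated if and only if a positive multiple of $P$ is trivial on an analytic
neighborhood of $\partial$. In that case there is a form of some weight $k>0$
whose divisor near $\partial$ is $-\sum_Ek\beta_EE$.
\end{lemma}
\begin{proof}
A divisor supported on $\partial$ that has degree $\le 0$ on every $E$ is
effective. Hence all $\beta_E\ge 0$. Since $\Dbar_i^2=-L\cdot\Dbar_i<0$, the
equation $P\cdot\Dbar_i=0$ then gives $\beta_{\Dbar_i}\ge 1$. If a nonzero form
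of weight $k$ has order $-m_E$ along $E$, then $kL+\sum m_EE$ has degree
$\ge 0$ on every $E$, and so $m_E\le k\beta_E$.

The class $P$ is nef and big, and positive on every curve not in $\partial$.
The section ring of a nef and big divisor is finitely generated if and only if
the divisor is semiample \cite[Theorem 2.3.15]{Laz}. If $P$ is semiample, then
a general section of a suitable multiple has no zero on $\partial$, and this is
the desired form. Conversely, a multiple of $P$ that is trivial near $\partial$
descends to the normal Moishezon surface obtained by contracting $\partial$
\cite{Gr}, and is ample there by the Nakai--Moishezon criterion.
\end{proof}

\subsection{Sparse arrangements}
We return to arbitrary $n\ge 2$.

\begin{definition}
A regular pair $(\G,\Hcal)$ is \emph{sparse} if for every $2$-flat $V$ the
boundary of $(\G_V,\Hcal_V)$ is negative definite.
\end{definition}

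The preimage of a negative definite curve under a finite map of smooth surfaces
is negative definite. So a sparse pair remains sparse if we pass to a subgroup
of finite index and a subarrangement.

\begin{lemma}\label{count}
Let $n=2$, let $(\G,\Hcal)$ be regular, and let $\Vcal\subset W(K)$ be a finite
union of $\G$-orbits of normal vectors of members of $\Hcal$. Fix an integer
$b$. For a large prime $p$, put $\G':=\G\cap\G(p)$. Then every $\G'$-invariant
subset $\Vcal'\subset\Vcal$ that meets at most $b$ classes modulo $p$ defines
an arrangement for $\G'$ with negative definite boundary $\partial$.
\end{lemma}
\begin{proof}
It suffices to show that $\partial\cdot E<0$ for every component $E$ of
$\partial$. We write $C$ for constants that depend only on $\G$, $\Vcal$ and
$b$.

The pairs of vectors in $\Vcal$ that span a negative definite plane lie in
finitely many $\G$-orbits, so their Gram determinants are $p$-units. An element
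of $\G$ that fixes such a pair modulo $p$ lies in $\G'$, since it has
determinant one. Each of these orbits thus contains at most $b^2$ $\G'$-orbits
of pairs from $\Vcal'$. So the curves of the new arrangement have at most $C$
mutual intersections in all.

Next let $T$ be the elliptic curve at level $\G'$ that belongs to an isotropic
vector $e$, and $T_1$ its image at level $\G$. Our hypotheses are invariant
under $\G$, so only finitely many $e$ need be considered. The stabilizer $\G_e$
is a lattice in a Heisenberg group. For large $p$, passing to $\G'_e$
multiplies both its center and its lattice of translations by $p$. So
$T\to T_1$ has degree $p^2$, the ramification index along $T$ is $p$, and
$T^2=pT_1^2\le -p$. The vectors of $\Vcal$ orthogonal to $e$ lie in finitely
many $\G_e$-orbits. On such an orbit the translation $a\in\CC$ acts by
$w\mapsto w+c\bar ae$, for a constant $c\ne 0$. So two vectors in the orbit
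that are congruent modulo $p$ are $\G'_e$-equivalent. Hence
$\partial\cdot T\le C-p<0$.

Finally, let $D'$ be a curve of the new arrangement, defined by $H$. It covers
a curve $D\subset X$ with degree $d=[\G_H:\G'_H]$, and it has $d/p$ times as
many cusps as $D$. Therefore
\[
\partial\cdot\Dbar{}'\le -d\,(L\cdot\Dbar)+Cd/p+C.
\]
There are finitely many $D$, and $d\to\infty$ with $p$. So this is negative for
large $p$.
\end{proof}

\begin{proposition}\label{sparse}
For every finite $S$ there is an $N$ such that $(\G,\G S)$ is sparse for all
arithmetic $\G\subset\G(N)$.
\end{proposition}
\begin{proof}
Choose $N_1$ such that $\G_1:=\G(N_1)$ and $\G_1S$ form a regular pair. Let $V$
run over representatives of the $\G_1$-orbits of its $2$-flats. Let $\Vcal$ be
the set of vectors $(\g v_H)_V$ of negative norm, with $\g\in\G_1$ and
$H\in S$. They lie in a lattice and have finitely many norms (see the proof of
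Lemma \ref{congruence}), so they form finitely many $\G_{1,V}$-orbits. For any
$g\in\G_1$, those with $\g\in\G(N_1p)g$ lie in at most $|S|$ classes modulo
$p$. As $\G(N_1p)$ is normal in $\G_1$, Lemma \ref{count} shows that $N=N_1p$
will do for a large prime $p$.
\end{proof}

In \cite[Corollary 5.8]{L1} no meromorphy along $\Hcal$ is imposed. For sparse
pairs, and so for all our counterexamples, this makes no difference.

\begin{lemma}\label{koecher}
For a sparse pair, every homogeneous $\G$-invariant holomorphic function on
$\Omega^\circ$ is a form, and every form of weight $\le 0$ is constant.
\end{lemma}
\begin{proof}
For $n=2$, contracting $\partial$ completes $X^\circ$ by finitely many normal
points. The first assertion then follows from Levi's extension theorem and the
second from Lemma \ref{zariski}. For $n\ge 3$, expand the function as in
\eqref{taylor} along a member of $\Hcal$. By induction $f_i=0$ when $k+i<0$. So
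the function is meromorphic, and it is holomorphic on $\Omega$ if $k\le 0$.
\end{proof}

\section{Two obstructions to finite generation}

\subsection{Isolated intersection points}
We use the Mordell--Lang theorem (\cite{Fa}, \cite{Hi}, \cite{McQ}): in a
complex abelian variety, the Zariski closure of any subset of a subgroup of
finite rank is a finite union of translates of abelian subvarieties.

\begin{lemma}\label{independence}
Let $V$ be a hyperbolic subspace for which $\BB_V$ is a disc, and let
$x_1,\dots,x_m\in\BB_V$ be distinct. Then there is a neat congruence subgroup
$\Delta$ of $\SU(V)(F)$ such that on the algebraic curve
$C_\Delta:=\Delta\bs\BB_V$ the images of the $x_i$ are linearly independent in
$(\pic(C_\Delta)\otimes\QQ)/\QQ L$.
\end{lemma}
\begin{proof}
Let $R(\Delta)\subset\QQ^m$ be the space of relations. Direct image of divisors
shows that $R(\Delta')\subset R(\Delta)$ if $\Delta'\subset\Delta$. Choose
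$\Delta$ with $R(\Delta)$ of minimal dimension, so that equality holds for all
congruence subgroups $\Delta'\subset\Delta$. Shrinking $\Delta$, we may assume
that the completion $\overline C$ of $C_\Delta$ has genus $>m$. Let
$(n_i)\in R(\Delta)\cap\ZZ^m$.

For $g\in\SU(V)(F)$, the map $x\mapsto gx$ induces a covering
$C_{\Delta\cap g^{-1}\Delta g}\to C_\Delta$ that is compatible with $L$. Hence
$\sum n_i[gx_i]\in\QQ L$ in $\pic(C_\Delta)\otimes\QQ$. Let $\alpha$ be an
Abel--Jacobi map of $\overline C$, and put $\Phi(g):=\sum n_i\alpha(gx_i)$ for
$g$ in the real group $G:=\SU(V)\cong\SU(1,1)$. The values of $\Phi$ on
$\SU(V)(F)$ lie in a subgroup of finite rank of the Jacobian, determined by
$L$, the cusps and the base point. They also lie in an image of
$\overline C{}^m$. So their Zariski closure is a finite union of translates of
abelian subvarieties of dimension $\le m$. Now $\SU(V)(F)$ is dense in the
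connected group $G$, and $\Phi$ is real-analytic. So one of these translates
contains $\Phi(G)$, and some nonzero invariant $1$-form vanishes on it.
Integrating that form, we get a nonconstant holomorphic function $h$ on the
disc for which $\sum n_ih(gx_i)$ is independent of $g\in G$.

Identify $\BB_V$ with the unit disc. The holomorphic functions with this
property form a closed $G$-invariant vector space. Taking Fourier components
for the rotation group, we see that it contains $x^j$ for some $j\ge 1$. It is
stable under the complexified Lie algebra, so under $\partial_x$ and
$x^2\partial_x$, and hence contains all polynomials. Differentiation at $g=1$
now gives $\sum n_ih'(x_i)=0$ for every polynomial $h$. So all $n_i$ vanish.
\end{proof}

\begin{proposition}\label{point}
If $S$ has a $0$-flat, then there is an $N$ such that $A(\G,\G S)$ is not
finitely generated for any arithmetic $\G\subset\G(N)$.
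\end{proposition}
\begin{proof}
Choose a $1$-flat $V'$ of $S$ that contains a $0$-flat, and a $2$-flat
$V\supset V'$ of $S$. Let $x_1,\dots,x_m$ be the points of $\BB_{V'}$ given by
$0$-flats of $S$, and let $\Delta$ be as in Lemma \ref{independence}.

We claim that for sufficiently divisible $N$, every point of $\BB_{V'}$ given
by a $0$-flat of $\G(N)S$ is $\Delta$-equivalent to some $x_i$. Such a point is
orthogonal to a negative vector $w'=(\g v_H)_{V'}$. By Lemma
\ref{congruence}(ii), $w:=(v_H)_{V'}$ has the same norm, so it defines one of
the $x_i$. Complete $w$ to an orthogonal basis $(w,w_1)$ of $V'(K)$, put
$c:=\psi(w_1,w_1)/\psi(w,w)$, and write $w'=aw+bw_1$. Then
\[
\begin{pmatrix}a&-c\bar b\\ b&\bar a\end{pmatrix}\in\SU(V')(F)
\]
takes $w$ to $w'$. Since $a-1$ and $b$ lie in $N$ times a fixed fractional
ideal, this matrix lies in $\Delta$ for sufficiently divisible $N$. The claim
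follows. We also take $N$ such that $\G(N)_{V'}\subset\Delta$ and such that
Proposition \ref{sparse} applies.

Suppose that $A(\G,\G S)$ is finitely generated for some $\G\subset\G(N)$. By
Theorem \ref{descent} and Lemma \ref{zariski} there is a form on $V$ that has
no zeros near the boundary and has a pole along every member of the induced
arrangement. Its leading coefficient along $V'$ is a rational section of a
power of $L$ on $\G_{V'}\bs\BB_{V'}$. This section has no zeros, and it has
poles exactly at the points given by $0$-flats. The direct image of its divisor
on $C_\Delta$ is a nontrivial relation among the $x_i$, contrary to the choice
of $\Delta$.
\end{proof}

\subsection{Noncompact curves}\label{cusps}
Let $V'\subset V$ be hyperbolic subspaces of dimension $2$ and $3$, and assume
that $V'(K)$ contains a nonzero isotropic vector. Then $K$ is imaginary
quadratic. Choose a normal vector $v\in V(K)$ of $V'$, and an isotropic basis
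$e_1,e_2$ of $V'(K)$ with $\delta:=\psi(e_2,e_1)\in\sqrt{-1}\,\RR_{>0}$. This
identifies $\SU(V')(\QQ)$ with $\SL_2(\QQ)$, and $\tau\mapsto[\tau e_1+e_2]$
identifies the upper half plane with $\BB_{V'}$. For $e\in\ZZ e_1+\ZZ e_2$ and
$a\in K$ we have the unipotent isometry
\[
u_{e,a}(z):=z+\frac a\delta\psi(z,e)v-\frac{\bar a}{\bar\delta}\psi(z,v)e
-\frac{|a|^2}{2|\delta|^2}\psi(v,v)\psi(z,e)e
\]
of $W$. It is trivial on $V^\perp$, and $u_{xe,a}=u_{e,xa}=u_{e,a}^x$ for
$x\in\ZZ$. Put $\kappa:=-\psi(v,v)/\bar\delta$. If $(e,e')=(ge_1,ge_2)$ with
$g\in\SL_2(\ZZ)$, then $u_{e,a}$ fixes $e$, and
\begin{equation}\label{heisenberg}
u_{e,a}v=v+\kappa\bar ae,\qquad u_{e,a}e'=e'+av+\tfrac12\kappa|a|^2e.
\end{equation}
The hyperbolic hyperplanes of $V$ that contain $e$ are the $u_{e,t}V'$,
$t\in K$, with normal vector $v+\kappa\bar te$.

\begin{proposition}\label{cusp}
Suppose that $S$ has no $0$-flat, but does not satisfy \emph{(L)}. Then every
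arithmetic group $\G_0$ has a subgroup $\G$ of finite index, defined by
congruence conditions, for which $A(\G,\G S)$ is not finitely generated.
\end{proposition}
\begin{proof}
Choose flats $V'\subset V$ of $S$ as above. By Lemma \ref{congruence} and
Proposition \ref{sparse} we may assume that $\G_0\subset\G(1)$, and that
$(\G_0,\G_0S)$ is sparse and has no $0$-flat.

\smallskip
\emph{Step 1: the group.}
Choose an integer $M>0$ such that $u_{e,a}\in\G_0$ for all
$e\in\ZZ e_1+\ZZ e_2$ and $a\in M\Ocal_K$. (First clear denominators to get
into $\G(1)$, then take a fixed power.) Suppose that $e$ is primitive and that
$u_{e,t}V'=\g H\cap V$, with $\g\in\G_0$ and $H\in S$. Then
\begin{equation}\label{mu}
v+\kappa\bar te=\mu^{-1}(\g v_H)_V
\end{equation}
for some $\mu\in K^\times$. Here $\mu=\psi(\g v_H,v)/\psi(v,v)$ lies in a fixed
lattice, and $|\mu|^2\le\psi(v_H,v_H)/\psi(v,v)$. So $\mu$ lies in a fixed
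finite set, and $t\in d^{-1}\Ocal_K$ for a fixed integer $d$. Let $\Sigma$ be
the finite set of the vectors $\mu^{-1}(v_H)_V$. After changing the basis
$e_1,e_2$ by an element of $\SL_2(\ZZ)$, we may assume that $\psi(w,e_1)\ne 0$
for all $w\in\Sigma$ that are not multiples of $v$.

Put $u:=u_{e_1,M}$. For a large prime $p$, let $\G$ be the group of
$\g\in\G_0$ that are congruent modulo $p$ to a power of $u$. Suppose that
$A(\G,\G S)$ is finitely generated. By Theorem \ref{descent} and Lemma
\ref{zariski} there is a form $f$ of weight $k>0$ for $(\G_V,(\G S)_V)$ without
zeros near the boundary. Its pole order along each member of $(\G S)_V$ is at
least $k$. This order is also $O(k)$, by Lemma \ref{zariski} for the pair
$(\G_V,(\G_0S)_V)$, whose class $P$ is pulled back from level $\G_0$. Here and
below, implied constants are independent of $p$, $k$ and $e$.

\smallskip
\emph{Step 2: a form of weight two.}
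Let $m_0$ be the pole order of $f$ along $V'$, and put
\[
\eta(z):=\frac{\partial^2}{\partial t^2}\Big|_{t=0}
\log\big(t^{m_0}f(z+tv)\big)\qquad(z\in\Omega_{V'}).
\]
There is no $0$-flat, so $\eta$ is holomorphic. It is $\G_{V'}$-invariant and
homogeneous of degree $-2$. For $(e,e')=(ge_1,ge_2)$ as above, expand
\[
f(\tau e+e'+tv)=\theta(t)q^j+\text{higher powers of $q$}.
\]
By the choice of $f$, the meromorphic function $\theta$ on $\CC$ has no zeros.
It has a pole at $t$ precisely when $u_{e,t}V'\in(\G S)_V$, and the order $m_t$
of this pole is that of $f$. As $\operatorname{Im}\tau\to\infty$,
$\eta(\tau e+e')$ tends to
\[
c(e):=\big(\log(t^{m_0}\theta)\big)''(0).
\]
Let $\Delta$ be the group of elements of $\SL_2(\ZZ)\cap\G$ that are trivial
modulo $p$. The sum of the $\eta\circ g$ over $g\in\Delta\bs\SL_2(\ZZ)$ is a
holomorphic modular form of weight two for $\SL_2(\ZZ)$, hence zero. So
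\begin{equation}\label{mean}
\text{the mean of $c(ge_1)$ over $g\in\Delta\bs\SL_2(\ZZ)$ is zero.}
\end{equation}
In this mean, $e=ge_1$ is uniformly distributed over the $p^2-1$ nonzero
classes modulo $p$.

\smallskip
\emph{Step 3: the constant terms.}
For $a\in pM\Ocal_K$ we have $u_{e,a}\in\G$. It follows from \eqref{heisenberg}
that translation by such an $a$ changes $\theta'/\theta$ by a constant times
$\bar a$. Let $\zeta$ be the Weierstra\ss\ zeta function of $M\Ocal_K$,
corrected by a linear function so that its quasi-periods are also antilinear.
Let $\Pi$ be a period parallelogram of $M\Ocal_K$ centered at $0$. Then
\[
\frac{\theta'}{\theta}(x)+\sum_t\frac{m_t}p\,\zeta\Big(\frac{x-t}p\Big),
\]
where $t$ runs over the poles in $p\Pi$, is entire and has periodic derivative.
So it is affine-linear in $x$. Its quasi-periods are antilinear, so it is
constant. Since $\zeta(x)-1/x$ is holomorphic on the closure of $\Pi$, we get
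\begin{equation}\label{constant}
c(e)=\sum_{t\ne 0}\frac{m_t}{t^2}+\sum_t O(kp^{-2}),
\end{equation}
both sums being taken over the poles in $p\Pi$.

\smallskip
\emph{Step 4: the mean is not zero.}
By \eqref{mu}, every pole $t$ satisfies
\begin{equation}\label{modp}
v+\kappa\bar te\equiv u^iw\pmod p\quad\text{for some $w\in\Sigma$, $i\in\ZZ$.}
\end{equation}
We view $\bar te$ as a tensor in $(\Ocal_K/p)\otimes_{\FF_p}\FF_p^2$. Call the
pole \emph{special} if $\bar te\in\FF_pe_1$. By \eqref{heisenberg} this is the
case whenever $w$ is a multiple of $v$.

Consider first the poles that are not special. Then $\psi(w,e_1)$ is a
$p$-unit. The coefficient of $v$ in $u^iw$ is that in $w$ plus
$iM\psi(w,e_1)/\delta$, so \eqref{modp} determines $i$ modulo $p$ in terms of
$w$. Moreover $\psi(u^iw,e_1)=\psi(w,e_1)$. Hence $\bar te$ is one of at most
$|\Sigma|$ fixed nonzero tensors. So $t\ne 0$, and a given $t$ occurs for at
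most $|\Sigma|$ classes of $e$. These poles contribute to the mean of
\eqref{constant} at most
\[
O(kp^{-2})\sum_{0\ne t\in d^{-1}\Ocal_K\cap p\Pi}|t|^{-2}=O(kp^{-2}\log p).
\]

If $e\notin\FF_pe_1$, then a special pole lies in $pd^{-1}\Ocal_K$. There are
$O(1)$ of these in $p\Pi$, and they contribute $O(kp^{-2})$ to $c(e)$.

There remains the case $e\equiv xe_1$ with $x\in\ZZ$, which has weight
$1/(p+1)$ in the mean. The special poles now lie in $d^{-1}(\ZZ+p\Ocal_K)$.
There are $O(p)$ of them in $p\Pi$, and those that are not real have
$|t|^{-1}=O(p^{-1})$. So up to $O(k/p)$ they contribute to $c(e)$ the sum of
the positive numbers $m_t/t^2$ with $t\ne 0$ real. One of these poles is $t=M$,
because $u_{e,M}\equiv u^x\pmod p$ and hence $u_{e,M}\in\G$.

Altogether, the real part of the mean of $c(e)$ is at least
\[
\frac{k}{M^2(p+1)}-O\Big(\frac{k\log p}{p^2}\Big).
\]
For large $p$ this contradicts \eqref{mean}.
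\end{proof}

\subsection{The converse theorem}
We can now put things together.

\begin{theorem}\label{main}
Let $S$ be a finite set of hyperbolic hyperplanes.
\begin{enumerate}
\item[(i)] If $S$ satisfies \emph{(L)}, then there is an $N$ such that
$A(\G,\G S)$ is finitely generated for every arithmetic $\G\subset\G(N)$.
\item[(ii)] If $S$ has a $0$-flat, then there is an $N$ such that $A(\G,\G S)$
is finitely generated for no arithmetic $\G\subset\G(N)$.
\item[(iii)] In the remaining case, every arithmetic group has a subgroup $\G$
of finite index, defined by congruence conditions, such that $A(\G,\G S)$ is
not finitely generated.
\end{enumerate}
\end{theorem}
\begin{proof}
In case (i), $\G(N)S$ satisfies (L) for large $N$ by Lemma \ref{congruence}(i),
so Proposition \ref{sufficient} applies. Parts (ii) and (iii) are Propositions
\ref{point} and \ref{cusp}.
\end{proof}

Condition (L) passes to subsets, and its failure is witnessed by finitely many
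hyperplanes. Hence:

\begin{corollary}
An arrangement $\Hcal$ for $\G$ satisfies \emph{(L)} if and only if
$A(\G',\Hcal')$ is finitely generated for every subgroup $\G'\subset\G$ of
finite index and every $\G'$-invariant $\Hcal'\subset\Hcal$.
\end{corollary}

\section{Arrangements for a fixed group}\label{fixedgroup}

Let $\G$ be neat, and let $D\subset X$ be the reduced divisor of an
arrangement. Call $D$ \emph{large} if there are rational numbers $\epsilon>0$
and $a_T$, the latter of any sign, such that
\[
\Dbar-\epsilon L+\sum_Ta_TT\quad\text{is ample on $\Xbar$.}
\]
This property is preserved if we take preimages at a deeper level.

\begin{lemma}\label{large}
All but finitely many of the hypersurfaces in $X$ that are defined by a single
orbit of hyperbolic hyperplanes are large.
\end{lemma}
\begin{proof}
Let $D_1,D_2,\dots$ be distinct hypersurfaces of this kind. A hyperball is a
maximal proper totally geodesic submanifold of $\BB$. So by \cite{KM} (Theorem
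1.2, which allows finite volume, and the remark after its proof) the normalized
volume measures of the $D_m$, lifted to the bundle of complex tangent
hyperplanes of $X$, converge weakly to the invariant probability measure. Let
$\omega$ be the invariant K\"ahler form that represents $L$. By
$\mathrm U(n)$-invariance there is then a constant $c>0$ such that
\[
\frac1{\vol(D_m)}\int_{D_m}\alpha\longrightarrow 2c\int_X\alpha\wedge\omega
\]
for every compactly supported $(2n-2)$-form $\alpha$. By Poincar\'e duality,
$D_m/\vol(D_m)$ tends to $2cL$ in $H^2(X,\RR)$. The kernel of
$H^2(\Xbar,\RR)\to H^2(X,\RR)$ is spanned by the classes $T$. So after adding a
combination of these, $\Dbar_m/\vol(D_m)-cL$ tends to $cL-\epsilon'\sum T$,
which is ample for small $\epsilon'>0$. As ampleness is an open condition,
$D_m$ is large for all large $m$.
\end{proof}

\begin{lemma}\label{affine}
If the hypersurface defined by $\Hcal$ contains a large divisor $D$, then
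$X^\circ$ is the complement of a closed subset of codimension $\ge 2$ in a
normal affine variety to which $L$ extends as a line bundle.
\end{lemma}
\begin{proof}
Assume first that the pair is regular. The class
$M:=L+\sum_{i=1}^r(L+\Dbar_i)$ is a sum of semiample classes. Let $\Xbar\to Y$
be the contraction that it defines. The normal variety $Y$ lies over the
Baily--Borel compactification, so it contains $X$ and carries the line bundle
$L$. The $\Dbar_i$ descend to $\QQ$-Cartier divisors on $Y$. Call $T$
\emph{thick} if $M|T$ is ample. The contraction is an isomorphism near a thick
$T$. Any other $T$ has an image of codimension $\ge 2$, because a big class on
an abelian variety is ample.

Effective divisors on an abelian variety are nef, and $-T|T$ is ample. So if
$a_T>0$, then $\Dbar|T$ is ample and $T$ is thick. Hence
\[
Q:=\Dbar-\epsilon L+\sum_{a_T>0}a_TT
\]
descends to $Y$. It is the sum of an ample class and an effective divisor
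supported on the $T$ with $a_T<0$. On such a $T$ it restricts to the nef class
$\Dbar|T$. So $Q$ is nef, and $M+(r+1)\epsilon^{-1}Q$ is ample on $Y$. The
latter class is that of an effective divisor whose support consists of all the
$\Dbar_i$ and some thick $T$. Its complement is affine, and remains so when we
remove the other thick $T$, which are Cartier divisors. The result is the
desired variety.

In general, apply this to a normal subgroup of finite index for which the pair
is regular, and divide by the finite quotient group. The bundle $L$ still
extends, since it comes from the Baily--Borel compactification.
\end{proof}

\begin{theorem}\label{almostall}
Let $\G$ be an arithmetic group. For all but finitely many arrangements $\Hcal$
for $\G$, the algebra $A(\G,\Hcal)$ is finitely generated and \emph{(L)} does
not hold.
\end{theorem}
\begin{proof}
We may assume that $\G$ is neat. By Lemma \ref{large}, all but finitely many
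arrangements are as in Lemma \ref{affine}. For these, $A(\G,\Hcal)$ is the
coordinate ring of a $\CC^\times$-bundle over an affine variety. So it is
finitely generated and has nonzero elements of negative weight. The latter
excludes (L), by Proposition \ref{sufficient}.
\end{proof}

\section{An application and an example}

\subsection{Comparison with geometric invariant theory}
In \cite[Theorem 7.1]{L1}, Looijenga's compactification is identified with a
GIT quotient whose boundary has codimension $\ge 2$. For the pairs of Theorem
\ref{main}(ii) and (iii) no compactification of this kind exists.

\begin{corollary}
For these pairs there is no normal projective completion of $X^\circ$, with
boundary of codimension $\ge 2$, to which a positive power of $L$ extends as an
ample line bundle.
\end{corollary}
\begin{proof}
Otherwise a Veronese subalgebra of $A(\G,\G S)$ would be finitely generated.
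The domain $A(\G,\G S)$ is integral over it, with a finite extension of
fraction fields, and so would be finitely generated as well.
\end{proof}

For instance, this applies to the form $|z_0|^2-|z_1|^2-\dots-|z_n|^2$ over any
imaginary quadratic field, the hyperplanes $z_1=0,\dots,z_n=0$, and the group
$\G(N)$ with $N$ sufficiently divisible. By Lemma \ref{koecher} the algebra is
nevertheless positively graded.

\subsection{A modular curve on a Gaussian surface}
Part (iii) of Theorem \ref{main} cannot be strengthened to the conclusion of
part (ii). In the notation of \ref{cusps}, take $K=\QQ(i)$, $W=V$, $\delta=i$
and $\psi(v,v)=-1$, so that $\kappa=i$. Let $\Lambda$ have basis $e_1,e_2,v$.
The set $S=\{V'\}$ does not satisfy (L).

\begin{proposition}\label{gauss}
The algebra $A(\G(N),\G(N)V')$ is finitely generated for every $N\ge 13$.
\end{proposition}
\begin{proof}
Let $\g\in\G(N)$. If $\g V'$ meets $V'$ in $\Omega$ or in an isotropic line,
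then $|\psi(\g v,v)|\le 1$, and so $\psi(\g v,v)=-1$. Hence the pair is
regular. Moreover, if $\g V'=u_{e,t}V'$, then $\g v=v+i\bar te$, so that
$t\in N\ZZ[i]$. The lattice $\Lambda\cap\g V'$ is even and contains $e'+tv$, so
$|t|^2$ is even. By \eqref{heisenberg} this gives $u_{e,t}\in\G(N)$. Thus each
elliptic boundary curve meets $\Dbar$ at most once. Let $T$ now denote the sum
of those that do.

The curve $D$ is the modular curve of full level $N$. If it has $c$ cusps, then
$\lambda:=L\cdot\Dbar=Nc/12>c$, and its canonical degree is $2\lambda-c$. At
each cusp the center is generated by $\tau\mapsto\tau+N$, and the translations
lie in $N\ZZ[i]$. By \eqref{heisenberg} their commutators translate $\tau$ by
multiples of $2N^2$. So each component of $T$ has self-intersection $\le -2N$.
It follows that $\Dbar+T$ has negative degree on each of its components, so
that the boundary is negative definite. Near the other boundary curves, $P=L$
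is trivial. By Lemma \ref{zariski} it remains to show that $P$ is torsion near
$\Dbar+T$. We use an equivariant version of Artin's argument \cite{Ar}.

The group $\SL_2(\ZZ)$ and the reflection $\rho:v\mapsto iv$ generate a finite
group $G$ of automorphisms of $\Xbar$ that preserves $\Dbar$, $T$ and $P$. Let
$\mathcal U$ be the germ of $\Xbar$ along $\Dbar+T$. An integral multiple of
$P$ has zero Chern class on $\mathcal U$, so it is the exponential of an
element of $H^1(\mathcal U,\Ocal)$. Summing over $G$, we see that it suffices
to prove that $H^1(\mathcal U,\Ocal)^G=0$. By the theorem on formal functions
it is enough to treat the successive quotients of the ideals
$\Ocal(-a\Dbar-bT)$, for
\[
(a,b)=(0,0),\ (1,0),\ (1,1),\ (2,1),\ (3,1),\ (3,2),\ (4,2),\ (4,3),\ \dots
\]
The first quotient is $\Ocal_{\Dbar}$, and its $H^1$ has no invariants because
$\SL_2(\ZZ)\bs\Dbar=\PP^1$. On $H^1$ of the next three, $\rho$ acts by the
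scalars $\pm i$, $\pm i$ and $-1$. The remaining ones have $H^1=0$ for reasons
of degree. Those on a component of $T$ have degree at least $2Nb-(b+2)>0$, with
$b\ge 1$. Those on $\Dbar$ have degree $(b+1)\lambda-bc>2\lambda-c$, with
$b\ge 2$.
\end{proof}

\begin{question}
The sufficiency of Looijenga's condition does not depend on arithmeticity
\cite{CHL}, but both of our obstructions use it. Does Theorem \ref{main} have
an analogue for nonarithmetic lattices?
\end{question}

\end{document}
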